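\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{topic}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\bU}{\overline{\mathcal U}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{On star products for symplectic orbispaces\\
and twisted differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short algebraic proof of Pflaum's theorem that every symplectic
orbispace, and hence every symplectic orbifold, admits a differential star
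product. The commutator with a magnetic Laplacian grades a truncated algebra
of twisted differential operators, and the star product is the multiplication
of a quotient of the component of weight zero. No existence theorem for star
products is assumed. The proof uses no symplectic connection, Weyl algebra
bundle, cohomology or microlocal analysis.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A star product in the sense of
{\sc Bayen--Flato--Fronsdal--Lichnerowicz--Sternheimer} \cite{BFFLS} deforms
the algebra of functions on a phase space in the direction of its Poisson
bracket. Existence on an arbitrary symplectic manifold was first proved by
{\sc De Wilde--Lecomte} \cite{DL}. Further proofs are due to
{\sc Omori--Maeda--Yoshioka} \cite{OMY} and {\sc Fedosov} \cite{Fed}, and
{\sc Kontsevich} \cite{Kon} settled the Poisson case. {\sc Pflaum} \cite{Pfl}
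extended the symplectic result to orbispaces. These spaces, which go back to
{\sc Chen} \cite{Che}, are local quotients of manifolds by compact Lie groups.
The purpose of this article is to give a simpler proof of Pflaum's theorem.

The difficulty is to quantize a manifold so canonically that the result
respects group actions and changes of chart. The simplest method known to us
is Fedosov's, which is the one used in \cite{Pfl}. It starts from a symplectic
connection and the bundle of Moyal--Weyl algebras. A Koszul homotopy serves to
solve a nonlinear equation for a new connection, and the Bianchi identity shows
that this connection is flat. A second equation is then solved to obtain its
flat sections.

We replace all of these steps by a decomposition into generalized eigenspaces.
Let $\theta$ be a local primitive of the symplectic form and $\nu$ a formal
parameter. The functions and the operators $\nu\xi+\theta(\xi)$, with $\xi$ a
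vector field, generate a filtered algebra. An almost complex structure singles
out a Laplacian $H$ in this algebra. On each quotient $R$ by a step of the
filtration, the derivation $\nu^{-1}[H,\cdot\,]$ has integer eigenvalues and so
defines a grading $R=\bigoplus R^w$. If $Qf$ denotes the component of weight
zero of a function $f$, the star product is given by
\[
  Q(f\star g)\equiv Qf\cdot Qg \quad\text{modulo}\quad \sum_{w>0}R^wR^{-w}.
\]
Associativity is inherited from the composition of operators. The one
substantial point is that this congruence determines $f\star g$ uniquely, and
we prove that by reordering monomials (Proposition \ref{Key}). We do not claim
that the resulting product coincides with Fedosov's.

Several of the ingredients have appeared before.
{\sc Grigoriev--Lyakhovich} \cite{GL} view a symplectic manifold as the zero
section of its magnetic cotangent bundle, and from there recover Fedosov's
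construction by BRST methods. Our filtration assigns the same degrees as
Fedosov's. The quotient $R^0/\sum_{w>0}R^wR^{-w}$ is known in representation
theory as the $B$-algebra or Cartan subquotient; see
{\sc Braden--Licata--Proudfoot--Webster} \cite{BLPW}.
{\sc Losev} \cite[Sec.~5]{Los} uses it to pass from a quantization of an
algebraic symplectic variety with a Hamiltonian $\C^\times$-action to a
quantization of the fixed locus. Proposition \ref{Key} is an elementary
analogue of his result. In physical terms, $Q$ is the average over the fast
cyclotron rotation, in the spirit of {\sc Kruskal} \cite{Kru}, and the
quotient is the passage to the lowest Landau level, as in
{\sc Klauder--Onofri} \cite{KO}. Analytic constructions of star products by
projection to a ground state have been given by {\sc Guillemin} \cite{Gui},
{\sc Melrose} \cite{Mel}, {\sc Charles} \cite{Cha},
{\sc Ioos--Lu--Ma--Marinescu} \cite{ILMM} and
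{\sc Cren--Lescure--Mohsen} \cite{CLM}. They rest on a calculus of Toeplitz
operators or on kernel asymptotics. {\sc Karabegov--Schlichenmaier} \cite{KS}
attach a star product to an almost K\"ahler manifold by Fedosov's method. What
we contribute is a purely algebraic existence proof that combines these ideas.
None of the results just quoted is used in it.

Section \ref{SecPre} fixes conventions and records a lemma from linear
algebra. In Section \ref{SecOrb} we recall symplectic orbispaces and equip
their charts with metrics. The algebra $R$ and its grading are constructed in
Section \ref{SecTDO}. In Section \ref{SecQ} we obtain the star product, first
on manifolds and then on orbispaces.

\section{Preliminaries}\label{SecPre}

\begin{topic}\label{Star}{\bf Star products.}
Functions and vector fields are complex valued. On a symplectic manifold
$(M,\omega)$ we define Hamiltonian vector fields and the Poisson bracket by
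\[
  \omega(\xi_f,\cdot\,)=df,\qquad
  \{f,g\}=\omega(\xi_f,\xi_g)=\xi_g(f)=-\xi_f(g).
\]
A \emph{star product} is an associative $\C[[\lambda]]$-bilinear product on
$\cC^\infty(M)[[\lambda]]$ such that for all $f,g\in\cC^\infty(M)$
\begin{enumerate}[(DQ1)]
\item $f\star g=\sum_{k\ge0}\mu_k(f,g)\lambda^k$ with bilinear maps $\mu_k$
      and $\mu_0(f,g)=fg$,
\item $f\star g-g\star f\equiv i\lambda\{f,g\}$ modulo $\lambda^2$,
\item $1\star f=f\star1=f$.
\end{enumerate}
It is \emph{differential} if every $\mu_k$ is a bidifferential operator.
Throughout we put $\nu=-i\lambda$. The opposite sign convention for the
bracket is covered by replacing $\lambda$ with $-\lambda$.
\end{topic}

\begin{topic}\label{ACS}{\bf Almost complex structures.}
Let $\gamma$ be a riemannian metric on $M$ and write
$\omega=\gamma(S\,\cdot\,,\cdot\,)$. Then $S$ is skew-adjoint and invertible,
and $J=S(-S^2)^{-1/2}$ satisfies
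\begin{equation}\label{EqJ}
  J^2=-1,\qquad \omega(J\,\cdot\,,J\,\cdot\,)=\omega .
\end{equation}
A map that preserves $\omega$ and $\gamma$ also preserves $J$.

For any $J$ satisfying \eqref{EqJ}, the eigenbundles $L_\pm\subset TM\otimes\C$
for the eigenvalues $\pm i$ are complementary and Lagrangian, so $\omega$ puts
them in duality. Locally there are therefore frames $A_1,\dots,A_n$ of $L_+$
and $B_1,\dots,B_n$ of $L_-$ with
\begin{equation}\label{EqFrame}
  \omega(A_j,B_l)=\delta_{jl},\qquad \omega(A_j,A_l)=\omega(B_j,B_l)=0 .
\end{equation}
In such frames $\xi_f=\sum_j\big((B_jf)A_j-(A_jf)B_j\big)$.
\end{topic}

\begin{lemma}\label{Weights}
Let $r\ge1$, and let $E$ be a derivation of a $\C$-algebra $R$ such that
$\prod_{w\in\Z,\,|w|<r}(E-w)^r=0$. Let $R^w$ be the generalized eigenspace of
$E$ for the eigenvalue $w$.
\begin{enumerate}[\rm(1)]
\item One has $R=\bigoplus_{w\in\Z}R^w$ and $R^vR^w\subset R^{v+w}$.
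\item The projection $\pi_w:R\to R^w$ is a polynomial in $E$ whose
      coefficients depend only on $r$ and $w$.
\item If $F\subset R$ is an $E$-invariant subspace and $Ex\equiv vx$ modulo
      $F$ for an integer $v$ with $|v|<r$, then
      $\pi_wx\equiv\delta_{vw}\,x$ modulo $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Chinese remainder theorem there are polynomials $P_w$ with
$P_w(t)\equiv\delta_{vw}$ modulo $(t-v)^r$ for all $|v|<r$. The operators
$P_w(E)$ are the projections of the asserted decomposition. This gives (2),
and (3) follows from $P_w(v)=\delta_{vw}$. The multiplicativity in (1) follows,
for large $p$, from
\[
  (E-v-w)^p(xy)=\sum_q\binom pq\,(E-v)^qx\cdot(E-w)^{p-q}y . \qedhere
\]
\end{proof}

\section{Symplectic orbispaces}\label{SecOrb}

\begin{topic}{\bf Charts.}
We recall the part of the definitions of \cite{Pfl} that we need. An
\emph{orbispace} is a second countable, locally connected, paracompact
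Hausdorff space $X$ with an open covering $\cU$ and the following data. Let
$\bU$ be the set of connected components of finite intersections of members
of $\cU$.

For each $U\in\bU$ there is a \emph{chart} $(\tilde U,G_U,\varrho_U)$. Here
$\tilde U$ is a finite dimensional manifold, $G_U$ is a compact Lie group
acting smoothly on it, and $\varrho_U:\tilde U\to U$ induces a homeomorphism
$\tilde U/G_U\to U$. For $V\subset U$ in $\bU$ there is a smooth open embedding
$\varphi_{VU}:\tilde V\to\tilde U$, equivariant with respect to a homomorphism
$G_V\to G_U$. These embeddings satisfy
\[
  \varrho_U\circ\varphi_{VU}=\varrho_V,\qquad
  \varphi_{VU}\circ\varphi_{WV}=\varphi_{WU}\quad(W\subset V\subset U).
\]
The actions need not be effective, and the homomorphisms need not be injective.
A \emph{symplectic form} on $X$ is a family of $G_U$-invariant symplectic forms
$\omega_U$ on the $\tilde U$ with $\varphi_{VU}^*\omega_U=\omega_V$.

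Two consequences of the definition will be used repeatedly. First, a point
lying in finitely many members of $\bU$ lies in a member of $\bU$ that is
contained in all of them. Second,
\begin{equation}\label{EqSat}
  \varrho_U^{-1}(V)=G_U\cdot\varphi_{VU}(\tilde V)\qquad\text{for }V\subset U .
\end{equation}
\end{topic}

\begin{topic}\label{Smooth}{\bf Smooth functions.}
A function $f$ on an open subset of $X$ is \emph{smooth} if every
$f\circ\varrho_U$ is smooth. For $V\subset U$, equation \eqref{EqSat} shows
that smoothness at a point of $V$ can be tested equally well in $\tilde U$ or
in $\tilde V$. Any two charts around a point can be compared through a smaller
one, so
\begin{equation}\label{EqInv}
  \cC^\infty(O)=\cC^\infty\big(\varrho_U^{-1}(O)\big)^{G_U}
  \qquad\text{for open }O\subset U .
\end{equation}
In particular, invariant bump functions in the charts give smooth bump
functions on $X$. Since $X$ is locally compact, Hausdorff and second countable,
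it has smooth partitions of unity.

On a symplectic orbispace the brackets of the charts define a Poisson bracket
on $\cC^\infty(X)$, and star products are defined by (DQ1)--(DQ3). A
bidifferential operator $C$ on an open part of a chart \emph{induces} $\mu_k$
if
\[
  C(f\circ\varrho_U,g\circ\varrho_U)=\mu_k(f,g)\circ\varrho_U
\]
holds there for all $f,g\in\cC^\infty(X)$. A star product on $X$ is
\emph{differential} if each $\mu_k$ is induced on every chart by an invariant
bidifferential operator.

It suffices to induce $\mu_k$ near each point of the chart by some
bidifferential operator, with a common bound on the orders. Indeed, patching
these operators by a partition of unity on $\tilde U$ and then averaging over
$G_U$ gives an invariant operator that still induces $\mu_k$.
\end{topic}

\begin{remark}
In \cite{Pfl} the atlas is enlarged by all charts having the same slices as the
given ones. This affects neither of the notions above. By the slice theorem, a
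chart is near each point the product of its slice $\Sigma$ with an open ball,
and the map to $X$ factors through the projection to $\Sigma$. So smoothness of
a function, and the property of being locally induced by a bidifferential
operator of given order, depend only on $\Sigma$.
\end{remark}

The next lemma supplies the only auxiliary structure we need. It is formulated
so that metrics only ever have to be pulled back.

\begin{lemma}\label{Metric}
There are open sets $V'\subset V$, for $V\in\bU$, which cover $X$, and
$G_V$-invariant riemannian metrics $\gamma_V$ on $\varrho_V^{-1}(V')$ with the
following property. If $W\subset V$, then $W\cap V'\subset W'$, and
$\gamma_W=\varphi_{WV}^*\gamma_V$ over $W\cap V'$.
\end{lemma}
\begin{proof}
Choose a locally finite smooth partition of unity $(\chi_j)$ with $\chi_j\ge0$
and $\supp\chi_j\subset U_j\in\bU$. By averaging, choose an invariant metric
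$h_j$ on each $\tilde U_j$. Put
\[
  V'=V\setminus\bigcup_{j:\,V\not\subset U_j}\supp\chi_j,\qquad
  \gamma_V=\sum_{j:\,V\subset U_j}(\chi_j\circ\varrho_V)\;\varphi_{VU_j}^*h_j .
\]
The set $V'$ is open. Over it the coefficients in the sum add up to $1$, so
$\gamma_V$ is an invariant metric there. A point $x$ lies in only finitely many
of the supports, and if $V\ni x$ is contained in all the corresponding $U_j$,
then $x\in V'$. Finally let $W\subset V$. Then $W\not\subset U_j$ implies
$V\not\subset U_j$, which gives $W\cap V'\subset W'$. The terms of $\gamma_W$
that do not occur in $\varphi_{WV}^*\gamma_V$ have $V\not\subset U_j$, so they
vanish over $V'$.
\end{proof}

\section{Twisted differential operators}\label{SecTDO}

Let $(M,\omega)$ be a symplectic manifold and let $J$ satisfy \eqref{EqJ}. In
this section we fix an open set $O\subset M$ on which $\omega=d\theta$ and on
which frames as in \eqref{EqFrame} are given.

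\begin{topic}{\bf The filtered algebra.}
For a vector field $\xi$ on $O$ consider the operator
\[
  \hat\xi=\nu\,\xi+\theta(\xi)\qquad\text{on }\cC^\infty(O)[\nu].
\]
Let $\cD$ be the algebra generated by these operators, the functions
$f\in\cC^\infty(O)$, and $\nu$. The element $\nu$ is central and is not a zero
divisor. The map $\xi\mapsto\hat\xi$ is left $\cC^\infty(O)$-linear, and
$d\theta=\omega$ gives
\begin{equation}\label{EqRel}
  [\hat\xi,f]=\nu\,\xi(f),\qquad
  [\hat\xi,\hat\eta]=\nu\big(\omega(\xi,\eta)+\widehat{[\xi,\eta]}\big).
\end{equation}
Give the letters $f$, $\hat\xi$, $\nu$ the \emph{degrees} $0$, $1$, $2$, and
let $F_d$ be the span of all words of total degree at least $d$. Then
$F_0=\cD$ and $F_rF_s\subset F_{r+s}$, so each $F_d$ is a two-sided ideal.

Put $a_j=\hat A_j$ and $b_j=\hat B_j$. For multi-indices $\alpha,\beta$ write
$a^\alpha=a_1^{\alpha_1}\cdots a_n^{\alpha_n}$, and similarly $b^\beta$. A
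\emph{monomial} is an element $f\nu^kb^\beta a^\alpha$. Its degree is
$2k+|\beta|+|\alpha|$.
\end{topic}

\begin{lemma}\label{PBW}
\begin{enumerate}[\rm(1)]
\item The elements $\nu^kb^\beta a^\alpha$ of degree at least $d$ form a basis
      of the left $\cC^\infty(O)$-module $F_d$.
\item $[F_d,\cD]\subset\nu F_{d-1}\subset F_{d+1}$ for $d\ge1$, and
      $[\cD,\cD]\subset\nu\cD$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Expand all vector fields in the frames. By \eqref{EqRel}, exchanging two
adjacent letters changes a word by a sum of words that have fewer letters
$\hat\xi$ and at least the same degree. Induction on the number of such letters
shows that the given elements span $F_d$. They are independent because
$b^\beta a^\alpha$ is a differential operator with principal symbol
$\nu^{|\alpha|+|\beta|}B^\beta A^\alpha$.

(2) The inclusion $[\cD,\cD]\subset\nu\cD$ follows from \eqref{EqRel} and the
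Leibniz rule. Hence, in the commutator of a word with an element of $\cD$, each
nonzero term arises by replacing one letter of degree at most $1$ by an element
of $\nu\cD$.
\end{proof}

\begin{topic}\label{Lap}{\bf The Laplacian.}
Let $\Div$ denote the divergence with respect to $\omega^n$, and put
\[
  H=\sum_j(b_j+\nu\Div B_j)\,a_j,\qquad E=\nu^{-1}[H,\cdot\,].
\]
The element $H$ does not depend on the frames. Indeed,
$\Div(f\eta)=f\Div\eta+\eta(f)$ shows that $(\hat\eta+\nu\Div\eta)\hat\xi$
takes the same value on the pairs $(f\eta,\xi)$ and $(\eta,f\xi)$. It therefore
depends only on the tensor $\eta\otimes\xi$, and $\sum_jB_j\otimes A_j$ is the
canonical tensor of the duality between $L_-$ and $L_+$.

By Lemma \ref{PBW}, $E$ is a well-defined derivation of $\cD$, and $E\nu=0$.
Since $H\equiv\sum_jb_ja_j$ modulo $F_3$, the same lemma allows us to compute
$E$ modulo $F_2$ with $\sum_jb_ja_j$ in place of $H$. From \eqref{EqFrame} and
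\eqref{EqRel} we obtain
\begin{equation}\label{EqE}
  Ef\equiv\sum_j\big((A_jf)b_j+(B_jf)a_j\big),\quad
  Ea_j\equiv-a_j,\quad Eb_j\equiv b_j \pmod{F_2}.
\end{equation}
In particular $Ef\in F_1$. For a monomial $x=f\nu^kb^\beta a^\alpha$ of degree
$d$, the Leibniz rule now gives
\begin{equation}\label{EqDiag}
  Ex\equiv(|\beta|-|\alpha|)\,x\pmod{F_{d+1}} .
\end{equation}
\end{topic}

\begin{topic}\label{Grad}{\bf The grading.}
Fix $m\ge1$ and put $R=\cD/F_{2m}$. We write $F_d$ also for its image in $R$.
By \eqref{EqDiag}, $E$ preserves each $F_d$, and $\prod_{|w|<2m}(E-w)$ maps
$F_d$ into $F_{d+1}$ for $d<2m$. Thus Lemma \ref{Weights} applies with $r=2m$,
and
\[
  R=\bigoplus_{w\in\Z}R^w
\]
is a graded algebra. We say that the elements of $R^w$ have \emph{weight} $w$.
The projections $\pi_w$ preserve each $F_d$ and commute with $\nu$. Put
\[
  \tilde f=\pi_0f,\qquad \tilde a_j=\pi_{-1}a_j,\qquad \tilde b_j=\pi_1b_j .
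\]
By \eqref{EqE} and Lemma \ref{Weights}\,(3),
\begin{equation}\label{EqLift}
  \tilde f\equiv f\pmod{F_1},\qquad
  \tilde a_j\equiv a_j,\quad\tilde b_j\equiv b_j\pmod{F_2}.
\end{equation}
We call $\tilde f\nu^k\tilde b^\beta\tilde a^\alpha$ an \emph{adapted monomial}
of degree $2k+|\beta|+|\alpha|$. It has weight $|\beta|-|\alpha|$. By Lemma
\ref{PBW} there is a unique $\C$-linear map
\[
  T:R\to R,\qquad
  f\nu^kb^\beta a^\alpha\mapsto\tilde f\nu^k\tilde b^\beta\tilde a^\alpha .
\]
By \eqref{EqLift} we have $(1-T)F_d\subset F_{d+1}$. Hence $T$ is invertible,
with
\begin{equation}\label{EqT}
  T^{-1}=\sum_{p=0}^{2m-1}(1-T)^p,\qquad T(F_d)=F_d .
\end{equation}
Every element of $F_d$ is therefore a sum of adapted monomials of degree at
least $d$. Applying $\pi_w$ to such a sum, we find:
\begin{equation}\label{EqSpan}
  \text{$R^w\cap F_d$ is spanned by the adapted monomials of weight $w$
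  and degree $\ge d$.}
\end{equation}
\end{topic}

Taking coefficients in the basis of Lemma \ref{PBW} identifies $R$ with a
finite direct sum of copies of $\cC^\infty(O)$.

\begin{lemma}\label{Diff}
Under this identification the product of $R$ is bidifferential, and $E$,
$\pi_w$, $T$ and $T^{-1}$ are differential operators. Their orders are bounded
in terms of $m$. They are compatible with restriction to open subsets of $O$
and do not depend on $\theta$.
\end{lemma}
\begin{proof}
The product of two monomials is computed by reordering with \eqref{EqRel}.
These relations are local and do not involve $\theta$, and the coefficient of
the second monomial is differentiated fewer than $2m$ times. The claim for $E$
follows from $E(fx)=(Ef)x+f\,Ex$ and
\[
  Ef=\sum_j\big((b_j+\nu\Div B_j)(A_jf)+(B_jf)a_j\big),
\]
because $Ex$ for a basis element $x$ is also computed from \eqref{EqRel}. The
$\pi_w$ are fixed polynomials in $E$. The map $T$ is composed of these and the
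product, and $T^{-1}$ is given by \eqref{EqT}.
\end{proof}

\section{Quantization of orbispaces}\label{SecQ}

\begin{topic}
We keep the notation of Section \ref{SecTDO}. The monomials with
$\alpha=\beta=0$ span a copy of
\[
  \cC_m=\cC^\infty(O)[\nu]/(\nu^m)
\]
in $R$. Let $\sigma:R\to\cC_m$ be the projection that discards all other
monomials. Let $Q:\cC_m\to R^0$ be the restriction of $\pi_0$. It is also the
restriction of $T$, so it is injective and $\sigma T^{-1}Q=\mathrm{id}$.
Finally, put
\[
  K=\sum_{w>0}R^wR^{-w}.
\]
This is a two-sided ideal of the algebra $R^0$.
\end{topic}

\begin{proposition}\label{Key}
The ideal $K$ is spanned by the adapted monomials with $|\alpha|=|\beta|>0$.
Consequently $R^0=Q(\cC_m)\oplus K$, and $\sigma T^{-1}$ vanishes on $K$.
\end{proposition}
\begin{proof}
Let $N$ be the span of these monomials. Clearly $N\subset K$, and
$\sigma T^{-1}$ vanishes on $N$. Since $T$ is bijective, \eqref{EqSpan} gives
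$R^0=Q(\cC_m)\oplus N$. It remains to prove $K\subset N$. Put
\[
  K_d=\sum_{w>0}\ \sum_{r+s\ge d}(R^w\cap F_r)(R^{-w}\cap F_s).
\]
Then $K_0=K$ and $K_{2m}=0$, so it suffices to show $K_d\subset N+K_{d+1}$.

An adapted monomial of negative weight ends in some $\tilde a_j$. By
\eqref{EqSpan}, $K_d$ is therefore contained in the span of the products
$z\,\tilde a_j$ with $z\in R^1\cap F_{d-1}$. Using \eqref{EqSpan} again, we may
assume that
\[
  z=x\,\tilde a^\alpha,\qquad x=\tilde f\nu^k\tilde b^\beta,\qquad
  |\beta|=|\alpha|+1,\qquad 2k+|\beta|+|\alpha|\ge d-1 .
\]
By \eqref{EqLift}, Lemma \ref{PBW}\,(2) and $\omega(A_l,A_j)=0$,
\[
  [\tilde a_l,\tilde a_j]\equiv[a_l,a_j]=\nu\,\widehat{[A_l,A_j]}\equiv0
  \pmod{F_3}.
\]
Let $e_j$ be the $j$-th unit multi-index. Moving $\tilde a_j$ to its place
shows that
\[
  y=\tilde a^\alpha\tilde a_j-\tilde a^{\alpha+e_j}
\]
lies in $F_{|\alpha|+2}$. It has weight $-|\beta|<0$, while
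$x\in R^{|\beta|}\cap F_{2k+|\beta|}$. Hence $xy\in K_{d+1}$, and
\[
  z\,\tilde a_j=x\,\tilde a^{\alpha+e_j}+xy\in N+K_{d+1}. \qedhere
\]
\end{proof}

\begin{theorem}\label{Manifold}
To each symplectic manifold $(M,\omega)$ with a structure $J$ satisfying
\eqref{EqJ} one can assign a differential star product, in such a way that
\[
  \varphi^*(f\star g)=\varphi^*f\star\varphi^*g
\]
for every open embedding $\varphi$ that preserves $\omega$ and $J$. The order
of $\mu_k$ is bounded in terms of $k$.
\end{theorem}
\begin{proof}
\emph{Construction on $O$.}
By Proposition \ref{Key}, $Q$ induces a $\C[\nu]$-linear bijection
$\cC_m\to R^0/K$. We transport the product of $R^0/K$ to $\cC_m$. Thus
$f\star g$ is characterized by
\begin{equation}\label{EqChar}
  Q(f\star g)\equiv Qf\cdot Qg\pmod K,
\end{equation}
and it is given explicitly by
\begin{equation}\label{EqForm}
  f\star g=\sigma T^{-1}(Qf\cdot Qg).
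\end{equation}
This product is associative and $\C[\nu]$-bilinear. It has the unit $1$,
because $E1=0$ implies $Q1=1$. By Lemma \ref{Diff} it is bidifferential, of
order bounded in terms of $m$.

The quotient map $\cD/F_{2m+2}\to\cD/F_{2m}$ commutes with $E$. It therefore
respects the gradings, commutes with $Q$, and maps $K$ into $K$. By
\eqref{EqChar}, the products for the various $m$ are compatible. They define an
associative product on $\cC^\infty(O)[[\nu]]=\cC^\infty(O)[[\lambda]]$.

\emph{The classical limit.}
Take $m=2$ and $f,g\in\cC^\infty(O)$. By \eqref{EqT}, the map $\sigma T^{-1}$
sends $F_1$ into $\nu\,\cC_2$ and $F_3$ to $0$. Since $Qf\cdot Qg\equiv Q(fg)$
modulo $F_1$, formula \eqref{EqForm} gives (DQ1).

For (DQ2), recall that $\hat\xi_f=\sum_j\big((B_jf)a_j-(A_jf)b_j\big)$. By
\eqref{EqE} we have $E(f+\hat\xi_f)\in F_2$. Lemma \ref{Weights}\,(3) then
gives $\pi_0(f+\hat\xi_f)\equiv f+\hat\xi_f$ modulo $F_2$. Together with
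\eqref{EqDiag}, it also gives $\pi_0\hat\xi_f\in F_2$. Hence
\[
  Qf\equiv f+\hat\xi_f\pmod{F_2}.
\]
The right-hand side is the prequantization operator of Kostant and Souriau.
By Lemma \ref{PBW}\,(2) and \eqref{EqRel} we get, modulo $F_3$,
\begin{align*}
  [Qf,Qg]&\equiv[f+\hat\xi_f,\,g+\hat\xi_g]
   \equiv\nu\big(\xi_f(g)-\xi_g(f)+\omega(\xi_f,\xi_g)\big)\\
  &=-\nu\{f,g\}\equiv Q\big(i\lambda\{f,g\}\big).
\end{align*}
Applying $\sigma T^{-1}$ proves (DQ2).

\emph{Independence of the choices.}
By \eqref{EqForm} and Lemma \ref{Diff}, the product is compatible with
restriction and does not depend on $\theta$. By \eqref{EqChar} it does not
depend on the frames, because $\cD$, its filtration and $H$ do not. Every point
of $M$ lies in some set $O$ of the kind considered, so the local products glue
to a star product on $M$. An open embedding that preserves $\omega$ and $J$
carries one choice of primitive and frames to another. It therefore preserves
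the product.
\end{proof}

We can now prove the main result, which is the theorem of \cite{Pfl}.

\begin{theorem}\label{Main}
Every symplectic orbispace $X$ admits a differential star product.
\end{theorem}
\begin{proof}
Take $V'$ and $\gamma_V$ as in Lemma \ref{Metric}. By \ref{ACS}, $\omega_V$ and
$\gamma_V$ determine a $G_V$-invariant structure $J_V$ on $\varrho_V^{-1}(V')$.
The star product that Theorem \ref{Manifold} assigns to it is $G_V$-invariant.
By \eqref{EqInv}, it restricts to a star product $\star_V$ on the sheaf of
smooth functions on $V'$.

If $W\subset V$, then $\varphi_{WV}$ preserves the symplectic forms and the
almost complex structures over $W\cap V'$. Hence $\star_W=\star_V$ on this set.
Every point of $V_1'\cap V_2'$ lies in some $W\subset V_1\cap V_2$, and near
that point both $\star_{V_1}$ and $\star_{V_2}$ agree with $\star_W$. So the
$\star_V$ glue to a product on $\cC^\infty(X)[[\lambda]]$. Associativity and
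(DQ1)--(DQ3) hold because they hold locally.

Finally, let $\tilde x$ be a point of a chart $\tilde U$. By Lemma \ref{Metric}
there is $V\subset U$ with $\varrho_U(\tilde x)\in V'$. By \eqref{EqSat},
$\tilde x$ lies in the image of the open embedding $s\circ\varphi_{VU}$ for
some $s\in G_U$. This embedding transports the $k$-th bidifferential operator
of the star product on $\varrho_V^{-1}(V')$ to an operator that induces $\mu_k$
near $\tilde x$. Its order is bounded in terms of $k$. By \ref{Smooth}, the
star product on $X$ is differential.
\end{proof}

\begin{corollary}
Symplectic orbifolds admit differential star products.
\end{corollary}
\begin{proof}
This is the case of finite groups in Theorem \ref{Main}. If the orbifold is
presented by an atlas in the classical way, one can also apply Theorem
\ref{Manifold} directly. A partition of unity gives a riemannian orbifold
metric. All group elements and chart embeddings then preserve $\omega$ and the
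associated $J$, so the star products of the charts glue.
\end{proof}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{BFFLS} F.~Bayen, M.~Flato, C.~Fronsdal, A.~Lichnerowicz and
D.~Sternheimer, \emph{Deformation theory and quantization I, II},
Ann. Physics \textbf{111} (1978), 61--151.

\bibitem{BLPW} T.~Braden, A.~Licata, N.~Proudfoot and B.~Webster,
\emph{Quantizations of conical symplectic resolutions II: category
$\mathcal O$ and symplectic duality}, Ast\'erisque \textbf{384} (2016),
75--179.

\bibitem{Cha} L.~Charles, \emph{Quantization of compact symplectic manifolds},
J. Geom. Anal. \textbf{26} (2016), 2664--2710; arXiv:1409.8507.

\bibitem{Che} W.~Chen, \emph{A homotopy theory of orbispaces}, preprint (2001).

\bibitem{CLM} C.~Cren, J.-M.~Lescure and O.~Mohsen, \emph{Symplectic
algebroids, groupoid Toeplitz operators and deformation quantization},
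arXiv:2604.10370.

\bibitem{DL} M.~De Wilde and P.~B.~A.~Lecomte, \emph{Existence of star-products
and of formal deformations of the Poisson Lie algebra of arbitrary symplectic
manifolds}, Lett. Math. Phys. \textbf{7} (1983), 487--496.

\bibitem{Fed} B.~V.~Fedosov, \emph{A simple geometrical construction of
deformation quantization}, J. Differential Geom. \textbf{40} (1994), 213--238.

\bibitem{GL} M.~A.~Grigoriev and S.~L.~Lyakhovich, \emph{Fedosov deformation
quantization as a BRST theory}, Comm. Math. Phys. \textbf{218} (2001),
437--457; arXiv:hep-th/0003114.

\bibitem{Gui} V.~Guillemin, \emph{Star products on compact pre-quantizable
symplectic manifolds}, Lett. Math. Phys. \textbf{35} (1995), 85--89.

\bibitem{ILMM} L.~Ioos, W.~Lu, X.~Ma and G.~Marinescu, \emph{Berezin--Toeplitz
quantization for eigenstates of the Bochner Laplacian on symplectic manifolds},
J. Geom. Anal. \textbf{30} (2020), 2615--2646; arXiv:1703.06420.

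\bibitem{KS} A.~V.~Karabegov and M.~Schlichenmaier, \emph{Almost K\"ahler
deformation quantization}, Lett. Math. Phys. \textbf{57} (2001), 135--148;
arXiv:math/0102169.

\bibitem{KO} J.~R.~Klauder and E.~Onofri, \emph{Landau levels and geometric
quantization}, Internat. J. Modern Phys. A \textbf{4} (1989), 3939--3949.

\bibitem{Kon} M.~Kontsevich, \emph{Deformation quantization of Poisson
manifolds}, Lett. Math. Phys. \textbf{66} (2003), 157--216.

\bibitem{Kru} M.~Kruskal, \emph{Asymptotic theory of Hamiltonian and other
systems with all solutions nearly periodic}, J. Math. Phys. \textbf{3} (1962),
806--828.

\bibitem{Los} I.~Losev, \emph{On categories $\mathcal O$ for quantized
symplectic resolutions}, Compos. Math. \textbf{153} (2017), 2445--2481;
arXiv:1502.00595.

\bibitem{Mel} R.~Melrose, \emph{Star products and local line bundles},
Ann. Inst. Fourier \textbf{54} (2004), 1581--1600.

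\bibitem{OMY} H.~Omori, Y.~Maeda and A.~Yoshioka, \emph{Weyl manifolds and
deformation quantization}, Adv. Math. \textbf{85} (1991), 224--255.

\bibitem{Pfl} M.~J.~Pflaum, \emph{On the deformation quantization of symplectic
orbispaces}, Differential Geom. Appl. \textbf{19} (2003), 343--368;
arXiv:math-ph/0208020.

\end{thebibliography}
\end{document}
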